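\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\textbf{Flat measures are extremal in $L^p$ trace inequalities with integer exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, among all measures $\mu$ on $\R^N$ with $\mu(B_r)\le\omega_nr^n$, an $n$-plane has the largest constant in Adams' trace inequality $\|I_sf\|_{L^q(\mu)}\le C\|f\|_{L^p}$, whenever $q$ and $p/(p-1)$ are integers. The same holds for every completely monotone kernel, with general measures on both sides, and it leads to sharp trace inequalities of Aubin type on closed Riemannian manifolds. The comparison is stated in terms of the Gaussian density of $\mu$. It holds for all exponents when the kernel is one Gaussian acting on $L^p(\R^N)$, and it can fail for every non-integer $q$ when the kernel is a sum of two Gaussians.
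\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel measure on $\R^N$, and let $I_s=(-\Delta)^{-s/2}$ be the Riesz potential of order $s$. Let $1\le n\le N$ be an integer, and suppose that
\be\label{eq:exponents}
1<p<q<\infty,\qquad s=\frac Np-\frac nq .
\ee
A theorem of Adams \cite{Ad} states that
\be\label{eq:adams}
\|I_sf\|_{L^q(\mu)}\le C\|f\|_{L^p(\R^N)}
\ee
holds with some $C$ if and only if
\[
D_n(\mu):=\sup_{z\in\R^N,\ r>0}\frac{\mu(B_r(z))}{\omega_nr^n}<\infty ,
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$. This one inequality contains the Sobolev embeddings and the trace embeddings of every order and codimension in the range \eqref{eq:exponents}.

The model measure is $\Le^n$, Lebesgue measure on the plane $\R^n\times\{0\}\subset\R^N$. Write $S(N,n,p,q)$ for the best constant in \eqref{eq:adams} when $\mu=\Le^n$. For $p=2$ it follows from Lieb's sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb}; see Escobar \cite{Es}, Beckner \cite{Be93} and Einav-Loss \cite{EL}. With $\lambda=2n/q$,
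\be\label{eq:lieb}
S(N,n,2,q)^2=\frac{\Gamma(\lambda/2)}{4^s\pi^{N/2}\Gamma(s)}\,C_{n,\lambda},\qquad
C_{n,\lambda}=\pi^{\frac\lambda2}\frac{\Gamma(\frac{n-\lambda}2)}{\Gamma(n-\frac\lambda2)}
\left(\frac{\Gamma(n)}{\Gamma(\frac n2)}\right)^{1-\frac\lambda n}.
\ee
Here $C_{n,\lambda}$ is the norm of convolution with $|x|^{-\lambda}$ from $L^{q'}(\R^n)$ to $L^q(\R^n)$.

A theme going back to Aubin \cite{Au} is that flat constants survive in curved geometries. For traces on smooth boundaries this was proved, with a lower order remainder, by Li-Zhu \cite{LZ} and, in the fractional case, by Jin-Xiong \cite{JX}. We ask whether the flat constant governs the whole class in Adams' theorem, where no smoothness, rectifiability or lower mass bound is available.

The natural size of $\mu$ for this question is its \emph{Gaussian density}
\[
\Theta_n(\mu):=\sup_{z\in\R^N,\ t>0}\Big(\frac t\pi\Big)^{n/2}\int e^{-t|x-z|^2}\,\ud\mu(x).
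\]
For the area measure of a submanifold, this is the entropy of Colding-Minicozzi \cite{CM}. One has $\Theta_n(\mu)\le D_n(\mu)$ (Lemma \ref{lem:growth}) and $\Theta_n(\Le^n)=D_n(\Le^n)=1$.

\begin{thm}\label{thm:A}
Let $1\le n\le N$, assume \eqref{eq:exponents}, and suppose that $q$ and $p'=p/(p-1)$ are integers. Then, for every Borel measure $\mu$ on $\R^N$ with $\Theta_n(\mu)<\infty$ and every $f\in L^p(\R^N)$,
\[
\|I_sf\|_{L^q(\mu)}\le S(N,n,p,q)\,\Theta_n(\mu)^{1/q}\,\|f\|_{L^p(\R^N)} .
\]
In particular, $\Le^n$ maximizes the best constant in \eqref{eq:adams} among all measures with $\mu(B_r(z))\le\omega_nr^n$ for all $z$ and $r$.
\end{thm}

For example, if $\mu(B_r(z))\le\pi r^2$ for all balls of $\R^4$, then $\|u\|_{L^3(\mu)}\le C\|\Delta u\|_{L^{3/2}(\R^4)}$ holds for $u\in C_c^\infty(\R^4)$ with the constant of a $2$-plane.

Neither conformal invariance nor scale invariance plays a role. We call $K$ a \emph{completely monotone kernel} if
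\be\label{eq:cm}
K(x)=\int_{(0,\infty)}e^{-t|x|^2}\,\ud\kappa(t)
\ee
for a nonnegative Radon measure $\kappa$ on $(0,\infty)$. The Riesz, Bessel, heat and Poisson kernels are of this form. Let $\|K\|_{L^p(\nu)\to L^q(\mu)}\in[0,\infty]$ be the norm of $f\mapsto\int K(\cdot-y)f(y)\,\ud\nu(y)$.

\begin{thm}\label{thm:B}
Let $1\le n\le m\le N$, and let $q\ge2$ and $p'\ge2$ be integers. Then, for every completely monotone kernel $K$ and all nonzero Borel measures $\mu,\nu$ on $\R^N$ with $\Theta_n(\mu),\Theta_m(\nu)<\infty$,
\be\label{eq:main}
\|K\|_{L^p(\nu)\to L^q(\mu)}\le\Theta_n(\mu)^{1/q}\,\Theta_m(\nu)^{1/p'}\,\|K\|_{L^p(\Le^m)\to L^q(\Le^n)} .
\ee
\end{thm}

Letting $q\to\infty$ through the integers, we extend the sharp logarithmic inequality of Carlen-Loss \cite{CL} and Beckner \cite{Be93} from $\Le^n$ to general measures.

\begin{cor}\label{cor:log}
Let $\Theta_n(\mu)<\infty$, and let $f\ge0$ be bounded, with compact support and $\int f\,\ud\mu=1$. Then
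\[
-n\iint f(x)f(y)\log|x-y|\,\ud\mu(x)\ud\mu(y)\le\int f\log f\,\ud\mu+\log\Theta_n(\mu)+c_n,
\]
where $c_n=\frac n2\big(\log\pi+\psi(n)-\psi(\frac n2)\big)+\log\frac{\Gamma(n/2)}{\Gamma(n)}$ and $\psi=\Gamma'/\Gamma$.
\end{cor}

\begin{rem}
Let $\sigma\in(0,1)$. The least value of $\int_{\R^{N+1}_+}x_{N+1}^{1-2\sigma}(|\nabla U|^2+U^2)$ over all extensions $U$ of $u$ is a constant multiple of $\|(1-\Delta)^{\sigma/2}u\|_{L^2}^2$; see \cite{ST}. So Theorem \ref{thm:B} applies to the weighted half-space norm of \cite{JX}. For every $\sigma$ and every integer $q\ge2$, the norm of the trace map $W^{1,2}(x_{N+1}^{1-2\sigma},\R^{N+1}_+)\to L^q(\mu)$ is maximized by $\Le^n$ among boundary measures with $\Theta_n(\mu)\le1$.
\end{rem}

When the growth bound is only asymptotically flat at small scales, the flat constant persists at the price of a lower order term.

\begin{thm}\label{thm:C}
Let $(M,g)$ be a closed, connected, smooth Riemannian manifold of dimension $m$, and let $1\le n\le m$. Let $q\ge2$ and $p'\ge2$ be integers with $p<q$, and put $s=m/p-n/q$. Suppose that $\mu$ is a Borel measure on $M$ such that, for some $L\ge0$,
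\be\label{eq:almostflat}
\mu(B_r)\le\omega_nr^n(1+Lr^2)
\ee
for all geodesic balls $B_r$. Then there is $A=A(M,g,n,p,q,L)>0$ such that
\be\label{eq:aubin}
\|u\|_{L^q(\mu)}\le S(m,n,p,q)\,\|(A-\Delta_g)^{s/2}u\|_{L^p(M)}\quad\mbox{for all }u\in C^\infty(M).
\ee
If $\mu$ is the volume measure of a closed, smooth, embedded $n$-dimensional submanifold, then $S(m,n,p,q)$ cannot be lowered, whatever $A$ is. On $M=\R^m$, condition \eqref{eq:almostflat} gives \eqref{eq:aubin} for $u\in C_c^\infty(\R^m)$ with $A=4(n+2)L$.
\end{thm}

The last two theorems examine the assumption that the exponents are integers. For a single Gaussian it is not needed.

\begin{thm}\label{thm:D}
Let $1\le n\le N$ and $1<p<q<\infty$. Put $\al=1/q$, $\beta=1/p'$ and $\gamma=1-\al-\beta$. Then, for all $t>0$ and all $\mu$ with $\Theta_n(\mu)\le1$,
\be\label{eq:young}
\|e^{-t|\cdot|^2}\|_{L^p(\R^N)\to L^q(\mu)}\le
\Big(\frac{\pi\beta}t\Big)^{\frac{N\beta}2}\Big(\frac{\pi\al}t\Big)^{\frac{n\al}2}
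\left(\frac{\gamma^\gamma}{(1-\al)^{1-\al}(1-\beta)^{1-\beta}}\right)^{\frac n2},
\ee
with equality for $\mu=\Le^n$.
\end{thm}

For a sum of two Gaussians it cannot be dropped.

\begin{thm}\label{thm:E}
Let $n\ge1$, let $q>1$ not be an integer, and let $K(x)=e^{-|x|^2}+\frac12e^{-2|x|^2}$. Then there exist $N>n$, $p_0>1$ and a compactly supported measure $\mu$ on $\R^N$ with $\Theta_n(\mu)\le1$ such that
\[
\|K\|_{L^p(\Le^m)\to L^q(\mu)}>\|K\|_{L^p(\Le^m)\to L^q(\Le^n)}\quad\mbox{for all }1<p<p_0\mbox{ and }n\le m\le N .
\]
\end{thm}

\begin{rem}
For a given $q>1$, it follows that \eqref{eq:main} holds for all dimensions, measures, kernels and integers $p'\ge2$ if and only if $q$ is an integer. The counterexample does not involve a Riesz kernel. We do not decide here whether Theorem \ref{thm:A} holds for non-integer exponents, and we do not classify the cases of equality.
\end{rem}

Much of the literature on \eqref{eq:adams} for general measures concerns function spaces rather than constants. Optimal target spaces were found by Cianchi-Pick-Slav\'ikov\'a \cite{CPS}, and estimates between two measures with growth conditions appear in Bez-Rogers-Toyoshima \cite{BRT}. In the borderline case $sp=N$, the sharp coefficient in the exponential was obtained by Cianchi \cite{Ci} and Fontana-Morpurgo \cite{FM}. Exact $L^q$ norms are known for planes, as recalled above, and for round spheres (Bez-Machihara-Sugimoto \cite{BMS}); both computations reduce to Lieb's theorem. Theorem \ref{thm:C} belongs to the line of Hebey-Vaugon \cite{HV}, Li-Zhu \cite{LZ} and Jin-Xiong \cite{JX}, whose proofs analyze blowing-up minimizers. It does not contain their theorems, because of the restriction on the exponents and the form of the remainder. On the other hand, it allows $p\ne2$, high orders, any codimension and rough measures.

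We outline the proof of Theorem \ref{thm:B}. Place a variable at each vertex of a bipartite graph and a factor $K$ on each edge, and integrate against $\mu$ on one side and $\nu$ on the other. By \eqref{eq:cm} the integrand is a superposition of Gaussians. Integrating one variable at a time shows that the integral is largest for flat measures. We then average over graphs with degrees $q$ and $p'$. As the graphs grow, the exponential rate of this average is exactly the $L^p\to L^q$ norm, so the norms inherit the comparison. No knowledge of the flat extremals is required.

The link between induced matrix norms and averages over random regular bipartite graphs is due to Galanis-\v Stefankovi\v c-Vigoda \cite{GSV}, who used it for finite spin systems. We prove the version that we need in Section \ref{sec:asymp}. The proof of Theorem \ref{thm:D} is different. It differentiates the norm in the exponent, as in Gross \cite{Gr}, and tests the second variation with coordinate functions, as in Frank-Lieb \cite{FL}.

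\begin{notations*}
The following conventions are in force throughout.
\begin{itemize}
\item The numbers $n,m,N$ are integers, and $\R^n\subset\R^m\subset\R^N$ are nested coordinate subspaces. Measures are nonnegative.
\item In Section \ref{sec:asymp} and in the proofs of Theorems \ref{thm:A}--\ref{thm:C}, $a=q$ and $b=p'$ are integers, both at least $2$. For $H(x,y)\ge0$,
\[
\|H\|_{\mu,\nu}:=\sup\Big\{\iint H(x,y)h(x)f(y)\,\ud\mu(x)\ud\nu(y)\Big\},
\]
the supremum being over $h,f\ge0$ with $\|h\|_{L^{a'}(\mu)}\le1$ and $\|f\|_{L^{b'}(\nu)}\le1$. This is the operator norm from $L^p(\nu)$ to $L^q(\mu)$. We identify $K$ with $K(x-y)$.
\item For $\va>0$, $\mu_\va:=e^{-\va|x|^2}\mu$.
\item For $0<s<m$, the kernel of $I_s$ on $\R^m$ is
\be\label{eq:riesz}
R_{m,s}(x)=\frac{(4\pi)^{-m/2}}{\Gamma(s/2)}\int_0^\infty\tau^{\frac{s-m}2-1}e^{-|x|^2/4\tau}\,\ud\tau .
\ee
\end{itemize}
\end{notations*}

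\section{Preliminaries}

Let $\theta:(0,\infty)\to[1,\infty)$ be nonincreasing. A measure $\mu$ on $\R^N$ is \emph{of type $(n,\theta)$} if
\[
\int e^{-t|x-z|^2}\,\ud\mu(x)\le\theta(t)\Big(\frac\pi t\Big)^{n/2}\quad\mbox{for all }z\in\R^N,\ t>0 .
\]
Only $\theta\equiv1$ is needed for Theorems \ref{thm:A} and \ref{thm:B}.

\begin{lem}\label{lem:growth}
If \eqref{eq:almostflat} holds for all balls of $\R^N$, then $\mu$ is of type $(n,\theta)$ with $\theta(t)=1+\frac{(n+2)L}{2t}$. Moreover, $\Theta_n(\mu)\le D_n(\mu)$ for every $\mu$.
\end{lem}

\begin{proof}
Insert the growth bound in
\[
\int e^{-t|x-z|^2}\,\ud\mu=\int_0^\infty\mu(B_r(z))\,2tre^{-tr^2}\,\ud r,
\]
and use $\omega_n\Gamma(\frac n2+1)=\pi^{n/2}$.
\end{proof}

Let $Q=(Q_{ij})$ be a positive definite symmetric $r\times r$ matrix. Completing squares in order gives
\be\label{eq:cholesky}
Q(z):=\sum_{i,j}Q_{ij}\,z_i\cdot z_j=\sum_{i=1}^rd_i\Big|z_i-\sum_{j>i}c_{ij}z_j\Big|^2 .
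\ee
The \emph{pivots} $d_i>0$ and the numbers $c_{ij}$ do not depend on the dimension of the vectors $z_i$. Taking scalar variables in \eqref{eq:cholesky}, we see that
\be\label{eq:pivot}
d_i=\min\{Q(z):\ z\in\R^r,\ z_i=1,\ z_j=0\mbox{ for }j>i\}.
\ee

\begin{lem}\label{lem:gauss}
Let $N\ge n_1\ge\dots\ge n_r\ge1$, and let $\mu_i$ be of type $(n_i,\theta)$. Then
\[
\int e^{-Q(z)}\,\ud\mu_1(z_1)\cdots\ud\mu_r(z_r)\le\prod_{i=1}^r\theta(d_i)\int e^{-Q(z)}\,\ud\Le^{n_1}(z_1)\cdots\ud\Le^{n_r}(z_r).
\]
\end{lem}

\begin{proof}
Use \eqref{eq:cholesky} and integrate in the order $z_1,z_2,\dots,z_r$. The left side is at most $\prod_i\theta(d_i)(\pi/d_i)^{n_i/2}$. On the right side, the center $\sum_{j>i}c_{ij}z_j$ lies in $\R^{n_i}$, because the subspaces are nested. Hence the flat integral equals $\prod_i(\pi/d_i)^{n_i/2}$.
\end{proof}

Let $G$ be a finite bipartite multigraph without isolated vertices. Denote its two vertex classes by $I$ and $J$, the ends of an edge $e$ by $i(e)\in I$ and $j(e)\in J$, and the number of its connected components by $c(G)$. For a kernel $H\ge0$, set
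\[
Z_G(H;\mu,\nu)=\int\prod_eH(x_{i(e)},y_{j(e)})\prod_{i\in I}\ud\mu(x_i)\prod_{j\in J}\ud\nu(y_j).
\]

\begin{prop}\label{prop:graph}
Let $n\le m\le N$, let $\mu$ be of type $(n,\theta)$, and let $\nu$ be of type $(m,\theta)$. For $K$ as in \eqref{eq:cm}, put
\be\label{eq:Ktilde}
\widetilde K(x)=\int e^{-t|x|^2}\,\theta(t/2)\,\ud\kappa(t).
\ee
Then, for every $G$ and every $\va>0$,
\[
Z_G(K;\mu_\va,\nu_\va)\le\theta(\va)^{c(G)}\,Z_G(\widetilde K;\Le^n_\va,\Le^m_\va).
\]
\end{prop}

\begin{proof}
Expand each factor $K$ by \eqref{eq:cm}, with a parameter $t_e$ for the edge $e$. For fixed $(t_e)$ the integrand is $e^{-Q}$, where
\[
Q=\va\sum_{i\in I}|x_i|^2+\va\sum_{j\in J}|y_j|^2+\sum_et_e|x_{i(e)}-y_{j(e)}|^2 .
\]
By Lemma \ref{lem:gauss} and Tonelli's theorem, it suffices to order the vertices, with all of $J$ before all of $I$, so that the pivots satisfy
\be\label{eq:pivotbound}
\prod_{v\in I\cup J}\theta(d_v)\le\theta(\va)^{c(G)}\prod_e\theta(t_e/2).
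\ee

At each $j\in J$, mark one incident edge $e_j$ for which $t_e$ is largest. Contracting the marked edges produces a multigraph on $I$ with $c(G)$ components, whose edges are the unmarked edges of $G$. Choose a rooted spanning tree in each component. Order $J$ arbitrarily, and then order $I$ so that each vertex precedes its parent. We estimate the pivots by \eqref{eq:pivot}.

If $v$ is a root, then $d_v\ge\va$. If $j\in J$, all neighbors of $j$ come later, so $d_j\ge t_{e_j}$. Finally, let $v\in I$ have parent $w$, joined to it in the tree by the unmarked edge $e$. In $G$, the two edges $e$ and $e^*=e_{j(e)}$ form a path from $v$ to $w$. In \eqref{eq:pivot} we have $z_v=1$ and $z_w=0$, and therefore
\[
d_v\ge\min_{y\in\R}\big(t_ey^2+t_{e^*}(1-y)^2\big)=\frac{t_et_{e^*}}{t_e+t_{e^*}}\ge\frac{t_e}2 .
\]
Distinct vertices other than the roots have thus been assigned distinct edges. Since $\theta$ is nonincreasing and $\theta\ge1$, \eqref{eq:pivotbound} follows.
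\end{proof}

\section{Asymptotic analysis}\label{sec:asymp}

Fix integers $a,b\ge2$. For $k\ge1$, let $\ell=abk$, and take vertex sets with $|I|=bk$ and $|J|=ak$. Attach $a$ labelled half-edges to each vertex of $I$ and $b$ to each vertex of $J$. Each side then has $\ell$ half-edges, and each of the $\ell!$ bijections between the two sets of half-edges defines a bipartite multigraph $G$. We write $\E_k$ for the average over these bijections.

\begin{lem}\label{lem:finite}
Let $\mu$ and $\nu$ be finite measures on finite sets $X$ and $Y$, and let $H:X\times Y\to[0,\infty)$. Then
\[
\lim_{k\to\infty}\big(\E_kZ_G(H;\mu,\nu)\big)^{1/\ell}=\|H\|_{\mu,\nu}.
\]
\end{lem}

\begin{proof}
We may assume that all the masses $\mu_x,\nu_y$ are positive and that $H\not\equiv0$. The quantity $\E_kZ_G$ is a sum over a map $I\to X$, a map $J\to Y$ and a bijection of half-edges. Group the terms according to the numbers $e_{xy}$ of edges whose ends are sent to $x$ and $y$. The matrices $(e_{xy})$ that occur are the nonnegative integer matrices with total sum $\ell$, row sums $an_x$ and column sums $bm_y$, where $n_x,m_y$ are integers. Such a matrix contributes
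\be\label{eq:count}
\frac{(bk)!}{\prod_xn_x!}\cdot\frac{(ak)!}{\prod_ym_y!}\cdot
\frac{\prod_x(an_x)!\prod_y(bm_y)!}{\ell!\,\prod_{x,y}e_{xy}!}\cdot
\prod_x\mu_x^{n_x}\prod_y\nu_y^{m_y}\prod_{x,y}H(x,y)^{e_{xy}} .
\ee
This vanishes unless the matrix is supported in $\{H>0\}$.

For a probability matrix $w$ supported in $\{H>0\}$, with marginals $P$ and $P'$, define
\[
\Phi(w)=\sum_{x,y}w_{xy}\log\frac{H(x,y)P_xP'_y}{w_{xy}}+\frac1a\sum_xP_x\log\frac{\mu_x}{P_x}+\frac1b\sum_yP'_y\log\frac{\nu_y}{P'_y},
\]
where terms of zero weight are omitted. The function $\Phi$ is continuous. By Stirling's formula, the logarithm of \eqref{eq:count} is $\ell\,\Phi(e/\ell)+O(\log\ell)$, uniformly in the matrix $e$. There are at most $(\ell+1)^{|X||Y|}$ matrices. Moreover, any $w$ is within $1/k$, entry by entry, of a probability matrix with entries in $k^{-1}\mathbb Z$ and no larger support, and $\ell$ times the latter is one of our matrices. Hence
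\[
\lim_{k\to\infty}\frac1\ell\log\E_kZ_G=\max_w\Phi(w).
\]

Given $w$, put $h_x=(P_x/\mu_x)^{1/a'}$ and $f_y=(P'_y/\nu_y)^{1/b'}$. These have norm one in $L^{a'}(\mu)$ and $L^{b'}(\nu)$. By Jensen's inequality,
\be\label{eq:jensen}
\Phi(w)=\sum_{x,y}w_{xy}\log\frac{H(x,y)h_xf_y\mu_x\nu_y}{w_{xy}}\le\log\|H\|_{\mu,\nu}.
\ee
Conversely, let $h,f\ge0$ have norm one and attain $\|H\|_{\mu,\nu}$. The equality case of H\"older's inequality gives
\[
\sum_yH(x,y)f_y\nu_y=\|H\|_{\mu,\nu}\,h_x^{a'-1},\qquad\sum_xH(x,y)h_x\mu_x=\|H\|_{\mu,\nu}\,f_y^{b'-1}.
\]
So $w_{xy}=H(x,y)h_xf_y\mu_x\nu_y/\|H\|_{\mu,\nu}$ has marginals $h^{a'}\mu$ and $f^{b'}\nu$, and it gives equality in \eqref{eq:jensen}.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\mu,\nu$ be finite Borel measures on $\R^N$, and let $H\ge0$ be bounded and continuous on $\R^N\times\R^N$. Then, for every constant $T\ge1$,
\[
\lim_{k\to\infty}\Big(\E_k\big[T^{c(G)}Z_G(H;\mu,\nu)\big]\Big)^{1/\ell}=\|H\|_{\mu,\nu}.
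\]
\end{prop}

\begin{proof}
\textbf{Step 1.} We first take $T=1$. Given $\eta>0$, choose a closed cube $W$ with $\mu(W^c)<\eta$ and $\nu(W^c)<\eta$. Partition $W$ into finitely many Borel cells such that $H$ oscillates by at most $\eta$ on each product of two cells, and add $W^c$ as one more cell. Let $H_-$ and $H_+$ be the infimum and supremum of $H$ on each product of cells. Then
\[
0\le H_+-H_-\le\eta+(\sup H)\big(1_{W^c}(x)+1_{W^c}(y)\big).
\]
Since $\|1_{U\times V}\|_{\mu,\nu}=\mu(U)^{1/a}\nu(V)^{1/b}$, we get $\|H_+-H_-\|_{\mu,\nu}\to0$ as $\eta\to0$.

For the step kernels $H_\pm$, both $Z_G$ and the norm agree with those of the corresponding kernel on the finite set of cells. For the norm, this holds because averaging $h$ and $f$ over cells does not increase their norms. Thus Lemma \ref{lem:finite} applies to $H_\pm$. As $Z_G$ and the norm are monotone in the kernel, letting $\eta\to0$ proves the claim for $T=1$.

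\medskip

\noindent\textbf{Step 2.} Let $r\ge T$ be an integer. Apply Lemma \ref{lem:finite} to the identity matrix on $\{1,\dots,r\}$, with counting measures. Here $Z_G=r^{c(G)}$, and the norm is $1$ because $b'\le2\le a$. Therefore $(\E_kr^{c(G)})^{1/\ell}\to1$.

There is a constant $R$, independent of $k$ and $G$, with $Z_G(H;\mu,\nu)\le R^\ell$. Separating the cases $c(G)\le\eta\ell$ and $c(G)>\eta\ell$, we find
\[
\E_kZ_G\le\E_k\big[T^{c(G)}Z_G\big]\le T^{\eta\ell}\,\E_kZ_G+R^\ell(T/r)^{\eta\ell}\,\E_kr^{c(G)} .
\]
Take $\ell$-th roots, and let $k\to\infty$, then $r\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:compare}
Under the hypotheses of Proposition \ref{prop:graph},
\[
\|K\|_{\mu,\nu}\le\|\widetilde K\|_{\Le^n,\Le^m}.
\]
\end{prop}

\begin{proof}
By monotone convergence we may assume that $\kappa$ has compact support in $(0,\infty)$. Then $K$ and $\widetilde K$ are bounded and continuous. The measures $\mu_\va,\nu_\va,\Le^n_\va,\Le^m_\va$ are finite. Average Proposition \ref{prop:graph} with $\E_k$, take $\ell$-th roots, and apply Proposition \ref{prop:limit} to both sides. This gives
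\[
\|K\|_{\mu_\va,\nu_\va}\le\|\widetilde K\|_{\Le^n_\va,\Le^m_\va}\le\|\widetilde K\|_{\Le^n,\Le^m}.
\]
The second inequality holds because $\|he^{-\va|x|^2}\|_{L^{a'}(\Le^n)}\le\|h\|_{L^{a'}(\Le^n_\va)}$, and likewise for $f$.

If $h,f\ge0$ have norm at most one with respect to $\mu,\nu$, the same is true with respect to $\mu_\va,\nu_\va$. Hence $\iint Khf\,\ud\mu_\va\ud\nu_\va\le\|\widetilde K\|_{\Le^n,\Le^m}$. Now let $\va\to0$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Multiplying $\mu$ and $\nu$ by constants $c_1$ and $c_2$ multiplies $\|K\|_{\mu,\nu}$ by $c_1^{1/q}c_2^{1/p'}$. So we may assume that $\Theta_n(\mu)=\Theta_m(\nu)=1$. Theorem \ref{thm:B} is then Proposition \ref{prop:compare} with $\theta\equiv1$. Theorem \ref{thm:A} is the case $m=N$, $\nu=\Le^N$, $K=R_{N,s}$, combined with Lemma \ref{lem:growth}.
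\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $q\ge3$ be an integer and $\lambda=2n/q$. Apply Theorem \ref{thm:B} with $m=n$, $\nu=\mu$, $p=q'$ and $K=|x|^{-\lambda}$. With Lieb's constant from \eqref{eq:lieb},
\[
\iint\frac{f(x)f(y)}{|x-y|^\lambda}\,\ud\mu\,\ud\mu\le C_{n,\lambda}\,\Theta_n(\mu)^{\lambda/n}\,\|f\|_{L^{q'}(\mu)}^2 .
\]
Jensen's inequality then gives
\[
-n\iint f(x)f(y)\log|x-y|\,\ud\mu\,\ud\mu\le\frac n\lambda\log C_{n,\lambda}+\log\Theta_n(\mu)+q\log\|f\|_{L^{q'}(\mu)} .
\]
As $q\to\infty$, the first term on the right tends to $c_n$ and the last to $\int f\log f\,\ud\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $P_\tau(x,y)$ be the heat kernel. The operator $(A-\Delta_g)^{-s/2}$ has the kernel
\be\label{eq:bessel}
G_A(x,y)=\frac1{\Gamma(s/2)}\int_0^\infty\tau^{\frac s2-1}e^{-A\tau}P_\tau(x,y)\,\ud\tau ,
\ee
and \eqref{eq:aubin} follows once we show that $\|G_A\|_{\mu,v_g}\le S(m,n,p,q)$, where $v_g$ is the Riemannian measure.

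On $\R^m$ the kernel $G_A$ is completely monotone, with $t=1/(4\tau)$. For $\theta$ as in Lemma \ref{lem:growth} and $A=4(n+2)L$, we have $\theta(t/2)=1+A\tau\le e^{A\tau}$. Hence $\widetilde{G_A}\le R_{m,s}$, and Proposition \ref{prop:compare} gives the result.

Now let $M$ be closed, and embed it isometrically in $\R^N$ as in the Appendix. The measure $v_g$ satisfies a bound of the form \eqref{eq:almostflat} with exponent $m$. By Lemmas \ref{lem:extrinsic} and \ref{lem:growth}, $\mu$ and $v_g$ are of types $(n,\theta)$ and $(m,\theta)$ in $\R^N$, with $\theta(t)=1+L_1/t$ for some $L_1$. By Lemma \ref{lem:heat}, with $\bar\tau=\tau(1+C\tau)$,
\[
G_A(x,y)\le K(x-y):=\frac{(4\pi)^{-m/2}}{\Gamma(s/2)}\int_0^\infty\tau^{\frac{s-m}2-1}e^{-(A-C)\tau}e^{-|x-y|^2/4\bar\tau}\,\ud\tau .
\]
The kernel $K$ is completely monotone. Its modification $\widetilde K$ is obtained by inserting the factor $1+8L_1\bar\tau$, which is at most $e^{(8L_1+C)\tau}$. Also,
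\[
\tau^{\frac{s-m}2-1}\le e^{(\frac{m-s}2+1)C\tau}\,\bar\tau^{\frac{s-m}2-1},\qquad\frac{\ud\bar\tau}{\ud\tau}\ge1 .
\]
Choosing $A=8L_1+(\frac{m-s}2+3)C$ and comparing with \eqref{eq:riesz}, we get $\widetilde K\le R_{m,s}$. Proposition \ref{prop:compare} yields
\[
\|G_A\|_{\mu,v_g}\le\|R_{m,s}\|_{\Le^n,\Le^m}=S(m,n,p,q).
\]

It remains to prove optimality when $\mu$ is the volume measure of a submanifold $\Sigma$. For any fixed $A>0$, \eqref{eq:bessel} and \eqref{eq:MP} show that $G_A(x,y)\ge(1-o(1))R_{m,s}(d_g(x,y))$ as $d_g(x,y)\to0$. Choose coordinates centered at a point of $\Sigma$ in which $\Sigma$ is $\R^n$ and $g_{ij}(0)=\delta_{ij}$. For nonnegative $h\in C_c^\infty(\R^n)$ and $f\in C_c^\infty(\R^m)$, test $G_A$ with $h(\cdot/\delta)$ and $f(\cdot/\delta)$, and let $\delta\to0$. The flat quotient is scale invariant because $s=m/p-n/q$. So any constant admissible in \eqref{eq:aubin} is at least the flat quotient of $(h,f)$, and hence at least $S(m,n,p,q)$.
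\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By monotone convergence we may assume that $\mu\ne0$ has compact support. Keep $\beta$ and $c:=qt$ fixed. We now let $\al$ vary in $(0,1-\beta)$, with $t=c\al$ and $\gamma=1-\al-\beta$. For a probability density $\rho$ with respect to $\mu$, set
\[
u(y)=\int e^{-t|x-y|^2}\rho(x)^{1-\al}\,\ud\mu(x),\qquad F(\al,\rho)=\beta\log\int_{\R^N}u^{1/\beta}\,\ud y,
\]
and let $\Lambda(\al)=\sup_\rho F(\al,\rho)$. By duality, $e^{\Lambda(1/q)}$ is the left side of \eqref{eq:young}. The inequalities of Minkowski and H\"older give
\be\label{eq:initial}
\Psi(\al):=\Lambda(\al)-\frac{N\beta}2\log\frac{\pi\beta}{c\al}\le\al\log\mu(\R^N).
\ee
By H\"older's inequality $F(\cdot,\rho)$ is convex. So $\Lambda$ is convex, and in particular locally Lipschitz.

Fix $\al$ at which $\Lambda$ is differentiable. The supremum is attained. Indeed, along a maximizing sequence the functions $\rho^{1-\al}$ have a weakly convergent subsequence in $L^{1/(1-\al)}(\mu)$, and the corresponding functions $u$ converge pointwise under a common Gaussian bound. Let $\rho$ be a maximizer, and let $(X,Y)$ be random vectors with joint law proportional to
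\[
u(y)^{\frac1\beta-1}e^{-t|x-y|^2}\rho(x)^{1-\al}\,\ud\mu(x)\,\ud y .
\]
Put $\xi(y)=\E[X\,|\,Y=y]$, $V=\E|X-\E X|^2$ and $W=\E|X-\xi(Y)|^2$.

\medskip

\noindent\textbf{Step 1.} Compare $\rho^{1-\al}$ with $\rho^{1-\al}(1+\va\varphi)$, for bounded $\varphi$ and small $|\va|$. Maximality gives
\[
\beta\log\E\big(1+\va\,\E[\varphi(X)|Y]\big)^{1/\beta}\le(1-\al)\log\int(1+\va\varphi)^{1/(1-\al)}\rho\,\ud\mu .
\]
The terms of order $\va$ show that $X$ has law $\rho\mu$. Take $\varphi=x_i-\E X_i$ and sum the terms of order $\va^2$ over $i$. We obtain $\frac{1-\beta}\beta(V-W)\le\frac\al{1-\al}V$, that is,
\be\label{eq:second}
(1-\beta)W\ge\frac\gamma{1-\al}\,V .
\ee

\noindent\textbf{Step 2.} Differentiation under the integral sign gives
\[
\nabla\log u=2t(\xi-y),\qquad\operatorname{div}\xi(y)=2t\,\E\big[|X-\xi(Y)|^2\,\big|\,Y=y\big].
\]
The density of $Y$ is proportional to $u^{1/\beta}$. Integrating $\operatorname{div}\big((y-\xi)u^{1/\beta}\big)$ over $\R^N$, we find $N-2tW=\frac{2t}\beta\E|Y-\xi(Y)|^2$. Together with \eqref{eq:second}, this gives
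\be\label{eq:distance}
\E|X-Y|^2=W+\E|Y-\xi(Y)|^2=\frac{N\beta}{2t}+(1-\beta)W\ge\frac{N\beta}{2t}+\frac\gamma{1-\al}\,V .
\ee

\noindent\textbf{Step 3.} The function $F(\cdot,\rho)$ touches $\Lambda$ from below at $\al$. It may be differentiated under the integral sign, since $\rho^{1-\bar\al}|\log\rho|\le C(1+\rho)$ for $\bar\al$ near $\al$. Thus
\[
\Lambda'(\al)=-\int\rho\log\rho\,\ud\mu-c\,\E|X-Y|^2 .
\]
For any $B>0$, Jensen's inequality and $\Theta_n(\mu)\le1$ give
\[
-\int\rho\log\rho\,\ud\mu\le BV+\log\int e^{-B|x-\E X|^2}\ud\mu\le BV+\frac n2\log\frac\pi B .
\]
Choose $B=c\gamma/(1-\al)$ and use \eqref{eq:distance}. The terms containing $V$ cancel, and
\[
\Psi'(\al)\le\frac n2\log\frac{\pi(1-\al)}{c\,(1-\al-\beta)}\quad\mbox{for almost every }\al .
\]
By \eqref{eq:initial}, $\limsup_{\al\to0}\Psi(\al)\le0$. Integration yields
\[
\Psi(\al)\le\frac n2\Big(\al\log\frac\pi c+\gamma\log\gamma-(1-\al)\log(1-\al)-(1-\beta)\log(1-\beta)\Big).
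\]
At $\al=1/q$ this is \eqref{eq:young}.

For $\mu=\Le^n$, write $y=(y',y'')\in\R^n\times\R^{N-n}$. Equality is attained by $f(y)=f_0(y')e^{-(p'-1)t|y''|^2}$, where $f_0$ is the Gaussian extremal for convolution with $e^{-t|y'|^2}$ in the sharp Young inequality on $\R^n$ \cite{Be75,BL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
\textbf{Step 1.} We choose the radial distribution of $\mu$. We have $K(x)^q=\phi(|x|^2)$, where
\[
\phi(w)=\sum_{j\ge0}\binom qj2^{-j}e^{-(q+j)w}.
\]
Since $q$ is not an integer, some coefficient is negative. By uniqueness of Laplace transforms and Bernstein's theorem, $\phi$ is not completely monotone. So there are $l\ge1$ and an interval in $(0,\infty)$ on which $(-1)^l\phi^{(l)}<0$. Let $\chi\ge0$, $\chi\not\equiv0$, be smooth with compact support in this interval. Integration by parts gives
\[
\int e^{-tw}\chi^{(l)}(w)\,\ud w\ge0\quad\mbox{for all }t>0,\qquad\int\phi\,\chi^{(l)}\,\ud w<0 .
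\]

Let $\varrho_0$ be the image of $\Le^n$ under $x\mapsto|x|^2$. It has a positive continuous density on $(0,\infty)$, so $\varrho_0-\va\chi^{(l)}\ud w$ is a nonnegative measure for small $\va>0$. Let $\varrho$ be its restriction to $[1/R,R]$. For $R$ large,
\be\label{eq:radial}
\int e^{-tw}\,\ud\varrho\le\Big(\frac\pi t\Big)^{n/2}\quad\mbox{for all }t>0,\qquad\int\phi\,\ud\varrho>\int\phi\,\ud\varrho_0 .
\ee
Let $\mu$ be the rotation invariant measure on $\R^N$ whose image under $x\mapsto|x|^2$ is $\varrho$. Then $\|K\|_{L^q(\mu)}>\|K\|_{L^q(\Le^n)}$.

\medskip

\noindent\textbf{Step 2.} We show that $\Theta_n(\mu)\le1$ when $N$ is large. Put $U(t)=\sup_z\int e^{-t|x-z|^2}\ud\mu$, and let $|\varrho|$ be the mass of $\varrho$. If $\omega$ is uniformly distributed on $\mathbb S^{N-1}$, a comparison of even moments gives $\E e^{v\cdot\omega}\le e^{|v|^2/2N}$. Hence
\[
\int e^{-t|x-z|^2}\ud\mu\le\int e^{-tw}e^{-t|z|^2(1-2tw/N)}\,\ud\varrho(w).
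\]
For $t\le t_0:=N/(2R)$, this gives $U(t)\le\int e^{-tw}\ud\varrho\le(\pi/t)^{n/2}$.

For $t\ge t_0$ we have two bounds. First, $U(t)\le U(t_0)\le|\varrho|e^{-N/2R^2}$. Second, if $N\ge2n+2$, the first $2n$ coordinates of $\omega$ have a joint density bounded by
\[
\frac{\Gamma(N/2)}{\pi^n\Gamma(N/2-n)}\le\Big(\frac N{2\pi}\Big)^n,
\]
so that $U(t)\le|\varrho|(NR/2t)^n$. The geometric mean of the two bounds is
\[
U(t)\le|\varrho|\,e^{-N/4R^2}\Big(\frac{NR}{2t}\Big)^{n/2}.
\]
Since $\varrho$ and $R$ do not depend on $N$, this is at most $(\pi/t)^{n/2}$ for large $N$.

\medskip

\noindent\textbf{Step 3.} Fix such an $N$, and let $n\le m\le N$. Choose a bounded $f\ge0$ on $\R^m$, with integral one and support close to the origin. Then $K*(f\Le^m)$ is uniformly close to $K$, so its norm in $L^q(\mu)$ exceeds $\|K\|_{L^q(\Le^n)}$. Since $\|f\|_{L^p}\to1$ as $p\to1$,
\[
\liminf_{p\to1}\|K\|_{L^p(\Le^m)\to L^q(\mu)}>\|K\|_{L^q(\Le^n)} .
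\]
On the other hand, $K$ is radially decreasing, so Minkowski's inequality gives $\|K\|_{L^1(\Le^m)\to L^q(\Le^n)}\le\|K\|_{L^q(\Le^n)}$. By Schur's test, $\|K\|_{L^q(\Le^m)\to L^q(\Le^n)}<\infty$. The Riesz-Thorin theorem therefore gives
\[
\limsup_{p\to1}\|K\|_{L^p(\Le^m)\to L^q(\Le^n)}\le\|K\|_{L^q(\Le^n)} .
\]
There are finitely many $m$, and the theorem follows.
\end{proof}

\appendix

\section{Appendix}

Let $(M,g)$ be closed and connected, of dimension $m$. By Nash's theorem \cite{Na}, it has a smooth isometric embedding in a Euclidean space. Compose this embedding with the map sending each coordinate $x_i$ to $R(\cos(x_i/R),\sin(x_i/R))$, with $R$ large. The result is an isometric embedding $M\subset\R^N$ whose image lies on a round sphere. We fix it from now on.

\subsection{Extrinsic balls}

\begin{lem}\label{lem:extrinsic}
If a measure $\mu$ on $M$ satisfies \eqref{eq:almostflat} for all geodesic balls, then it satisfies \eqref{eq:almostflat} for all balls of $\R^N$, with $L$ replaced by a constant depending only on $L$, $n$ and the embedding.
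\end{lem}

\begin{proof}
Since $M$ is compact and smoothly embedded, there is $C>0$ such that, for all $x,y\in M$ and all vectors $v$ normal to $M$ at $y$,
\[
2|(x-y)\cdot v|\le C|v||x-y|^2,\qquad d_g(x,y)\le|x-y|(1+C|x-y|^2).
\]
Suppose that $Cr\le1/2$ and that $B_r(z)$ meets $M$. Let $y\in M$ be a point nearest to $z$, and let $\delta=|z-y|<r$. For $x\in M\cap B_r(z)$,
\[
r^2>|x-z|^2\ge\delta^2+(1-C\delta)|x-y|^2 .
\]
It follows that
\[
|x-y|^2<(r^2-\delta^2)(1+2C\delta)\le r^2+2C\delta r^2-\delta^2\le r^2+C^2r^4 .
\]
Thus $M\cap B_r(z)$ lies in a geodesic ball of radius $r(1+C'r^2)$, which proves the bound for these $r$. For $Cr>1/2$, use the bound on $\mu(M)$ given by \eqref{eq:almostflat}.
\end{proof}

\subsection{A heat kernel bound}

We use two classical facts about the heat kernel of a closed manifold; see Chapter 5 of \cite{Hsu}. First, there is $r_0>0$ such that, uniformly for $d=d_g(x,y)\le r_0$ and small $\tau$,
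\be\label{eq:MP}
P_\tau(x,y)=(4\pi\tau)^{-m/2}e^{-d^2/4\tau}\big(1+O(d^2+\tau)\big).
\ee
Second, Varadhan's formula $4\tau\log P_\tau(x,y)\to-d_g(x,y)^2$ holds uniformly on $M\times M$ as $\tau\to0$.

\begin{lem}\label{lem:heat}
There is $C>0$ such that, for all $x,y\in M$ and $\tau>0$,
\[
P_\tau(x,y)\le e^{C\tau}(4\pi\tau)^{-m/2}\exp\Big(-\frac{|x-y|^2}{4\tau(1+C\tau)}\Big).
\]
\end{lem}

\begin{proof}
The right side increases with $C$, so we may treat three ranges separately. Let $\tau_0>0$ be small.

Suppose that $\tau\le\tau_0$ and $d\le r_0$. The last factor in \eqref{eq:MP} is at most $e^{C_1(d^2+\tau)}$ for some $C_1$. If $8C_1\tau_0\le1$, then
\[
\frac1{4\tau}-C_1\ge\frac1{4\tau(1+8C_1\tau)} .
\]
Since $d\ge|x-y|$, the bound holds with $C=8C_1$.

Suppose that $\tau\le\tau_0$ and $d\ge r_0$. A sphere contains no line segment, so $|x-y|<d$ for $x\ne y$. By compactness, $d^2-|x-y|^2$ has a positive lower bound on $\{d\ge r_0\}$. For small $\tau_0$, Varadhan's formula then gives $P_\tau(x,y)\le e^{-|x-y|^2/4\tau}$. This suffices once $4\pi\tau_0\le1$.

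Finally, for $\tau\ge\tau_0$ the heat kernel is bounded, and the last exponential in the statement is at least $e^{-(\operatorname{diam}M)^2/4\tau_0}$. The bound then holds for all sufficiently large $C$.
\end{proof}

\end{document}
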